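\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\size}[1]{\left\vert #1\right\vert}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}

\title[The chain condition over the mantle]{The chain condition over the mantle at an extendible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
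\keywords{Set-theoretic geology, Mantle, Extendible cardinal, Chain condition}
\subjclass[2020]{03E35, 03E40, 03E55}

\begin{document}

\begin{abstract}
If $\ka$ is extendible, then by a theorem of Usuba the universe is a set forcing
extension of its mantle. We determine the chain condition of this forcing.
It can always be taken to be $\ka^+$-c.c., where $\ka^+$ is computed in the universe,
and this is sharp. For every $\theta\ge\ka$, it is consistent that $\ka$ is made extendible
by a poset of size $\theta^{<\ka}$ which collapses $\theta$ to $\ka$ and destroys a
stationary subset of $\ka$. Hence
(1) the universe need not be a $\ka$-c.c.\ extension of the mantle, and
(2) the mantle need not compute the successor of an extendible cardinal correctly.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{ground} is an inner model of ZFC over which the universe is set generic.
The grounds are uniformly definable (Laver \cite{Laver}, Woodin, Reitz \cite{Reitz}),
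and their intersection $\M$ was named the \emph{mantle} by
Fuchs-Hamkins-Reitz \cite{FHR}. In general the mantle is far from $V$,
but sufficiently large cardinals keep it close.

\begin{define}
A ground $W$ is a \emph{$\ka$-ground} if $V$ is a generic extension of $W$ by a poset
of size $<\ka$. The \emph{$\ka$-mantle} $\M_\ka$ is the intersection of the $\ka$-grounds.
\end{define}

Usuba \cite{Usuba1} showed that if $\ka$ is hyper-huge, then $\M$ is a $\ka$-ground.
Thus a forcing after which $\ka$ is hyper-huge is essentially small, and has no effect on
the cardinals and stationary sets from $\ka$ upward.
He later reduced the large cardinal hypothesis, with a weaker conclusion.

\begin{thm}[Usuba \cite{Usuba2}]\label{usuba}
If $\ka$ is extendible, then $\M=\M_\ka$, and $\M$ is a ground of $V$.
\end{thm}

Goldberg \cite{Goldberg} proved that some weakening is unavoidable: for an extendible $\ka$,
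the mantle need not be a $\ka$-ground. This leaves the problem of how much of the hyper-huge
picture survives. A poset which is not small can still be $\ka$-c.c., as an Easton product
of length $\ka$ is, and then it preserves all cardinals and stationary sets from $\ka$ upward.
So, if $\ka$ is extendible, must $V$ be a $\ka$-c.c.\ extension of the mantle?
Must the mantle at least compute $\ka^+$ correctly? If not, what is the true bound?
To our knowledge these questions have not been answered before.

In this paper we answer all three. The upper bound is the following.

\begin{thm}\label{main1}
Suppose $\ka$ is extendible, and let $\la=(\ka^+)^V$. Then $V$ is a generic extension of $\M$
by a poset which has the $\la$-c.c.\ in $\M$.
\end{thm}

This is the easier half. It follows from Theorem \ref{usuba}, Bukovsk\'y's theorem,
and a rearrangement of the interleaving argument of \cite{Usuba1}.
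Our main result is that the bound cannot be improved, and that it gives no
bound at all in terms of the cardinals of the mantle.

\begin{thm}\label{main2}
Suppose $\ka$ is extendible and $\theta\ge\ka$ is a cardinal.
There is a class forcing extension $W$ in which $\ka$ is inaccessible, the cardinals in
$[\ka,\theta^+]$ are preserved, and there are a stationary set $S\subseteq\ka$ and a poset
$\bbR$ of size at most $(\theta^{<\ka})^V$ which forces the following:
\begin{enumerate}
\item $\ka$ is extendible.
\item $\size{\theta}=\ka$.
\item $S$ is nonstationary.
\end{enumerate}
\end{thm}

Taking $\theta=\ka$ answers the first question negatively, with a poset of size $\ka$.
Taking $\theta>\ka$ answers the second. This should be compared with the theorem of
Bagaria-Hamkins-Tsaprounis-Usuba \cite{BHTU} that $\ka$ is never extendible after
nontrivial $<\ka$-closed forcing. In particular the usual posets for collapsing $\theta$ to
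$\ka$ cannot be used.

Our poset $\bbR$ adds an increasing chain of small subsets of $\theta$ with Easton support.
Conditions which are chains of small sets are familiar from forcing with side conditions
(Neeman \cite{Neeman}). What matters here is that, for an extendibility embedding $e$,
the poset $e(\bbR)$ has a cone isomorphic to the \emph{product} of $\bbR$ and a highly closed
poset. The generic for the second factor can therefore be added in advance. The general plan
of preparing the ground, so that its rank initial segments look like generic extensions,
is in the spirit of Goldberg's example.

Section 3 contains the proof of Theorem \ref{main1}, and Sections 4--6 that of
Theorem \ref{main2}. The last section collects consequences.

\section{Basic materials}

We write $p\le q$ when $p$ is stronger than $q$. A poset is \emph{$\le\nu$-directed closed}
if every directed subset of size at most $\size{\nu}$ has a lower bound.
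A cardinal $\ka$ is \emph{extendible} if for every $\alpha>\ka$ there is an elementary
embedding $e:V_\alpha\to V_\beta$ with critical point $\ka$ and $e(\ka)>\alpha$.
It is enough to have such embeddings for arbitrarily large $\alpha$.
An extendible cardinal is Mahlo, and its existence gives a proper class of inaccessible cardinals.

\begin{define}
Let $M$ be an inner model of ZFC and $\la$ a regular uncountable cardinal.
\begin{enumerate}
\item $M$ has the \emph{$\la$-approximation property} if a set $E\subseteq M$ belongs to $M$
whenever $E\cap a\in M$ for all $a\in M$ with $\size{a}<\la$.
\item $M$ has the \emph{$\la$-uniform covering property} if for every function $f$ from an
ordinal to the ordinals there is a function $F\in M$ with the same domain such that
$f(\alpha)\in F(\alpha)$ and $\size{F(\alpha)}<\la$ for all $\alpha$.
\end{enumerate}
\end{define}

\begin{fact}[Bukovsk\'y \cite{Bukovsky}]\label{buk}
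Let $M$ be a definable inner model of ZFC and $\la$ a regular uncountable cardinal.
Then $M$ has the $\la$-uniform covering property if and only if $V$ is a generic extension
of $M$ by a poset with the $\la$-c.c.\ in $M$.
\end{fact}

In the next fact, (1) is the usual chain condition argument, (2) is from
Hamkins \cite{Hamkins}, and (3) is the quantitative form of ground model definability;
see \cite{Laver, FHR, Usuba1}.

\begin{fact}\label{small}
Let $\ka$ be inaccessible.
\begin{enumerate}
\item If $W$ is a $\ka$-ground and $f:\gamma\to[\rho]^{<\ka}$, then there is
$F:\gamma\to[\rho]^{<\ka}$ in $W$ with $f(\alpha)\subseteq F(\alpha)$ for all $\alpha<\gamma$.
\item Every $\ka$-ground has the $\ka$-approximation property.
\item The $\ka$-grounds are uniformly definable from parameters in $V_\ka$.
In particular there are at most $\ka$ of them.
\end{enumerate}
\end{fact}

An \emph{Easton support iteration} takes direct limits at inaccessible cardinals and at $ON$,
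and inverse limits elsewhere. We use names of minimal rank, so that the initial segments
are sets. For the following see Cummings \cite[Section 7]{Cummings}, and
Reitz \cite{Reitz} for iterations of class length.

\begin{fact}\label{iteration}
Let $\seq{\bbP_\eta,\dot\bbQ_\eta:\eta<\la}$, $\la\le ON$, be an Easton support iteration.
Let $\nu\le\la$ be inaccessible, with $\bbP_\eta\in V_\nu$ for all $\eta<\nu$.
\begin{enumerate}
\item $\size{\bbP_\nu}\le\nu$. If $\nu$ is Mahlo, then $\bbP_\nu$ has the $\nu$-c.c.
\item If $\dot\bbQ_\eta$ is forced to be $\le\nu$-directed closed for all $\eta\ge\nu$, then
$\bbP_\la$ is equivalent to $\bbP_\nu*\dot\bbP_{\nu,\la}$, where $\dot\bbP_{\nu,\la}$ is forced
to be $\le\nu$-directed closed.
\item If $\la=ON$ and the hypothesis of (2) holds for a proper class of such $\nu$,
then the iteration preserves ZFC.
\end{enumerate}
\end{fact}

We also use Silver's criterion: if $e:M\to N$ is elementary between transitive models of ZFC,
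$G$ is $(M,\bbP)$-generic, $K$ is $(N,e(\bbP))$-generic and $e[G]\subseteq K$, then $e$ extends to
an elementary embedding from $M[G]$ to $N[K]$.

Laver functions for extendible cardinals are due to Corazza \cite{Corazza}.
We include a proof of the version we need.

\begin{lemma}\label{laver}
If $\ka$ is extendible, there is $\ell:\ka\to V_\ka$ such that for all $\alpha>\ka$ and
$x\in V_{\alpha+1}$ there is an elementary $e:V_{\alpha+1}\to V_{\beta+1}$ with critical
point $\ka$, $e(\ka)>\alpha$ and $e(\ell)(\ka)=x$.
\end{lemma}
\begin{proof}
Say that $f:\xi\to V_\xi$ \emph{anticipates $x$ at $\alpha$} if the conclusion holds with
$\xi$ and $f$ in place of $\ka$ and $\ell$. Define $\ell$ by recursion.
Suppose $\ell\res\xi$ maps into $V_\xi$, and $V_\ka$ satisfies that for some $\alpha>\xi$ there is
$x\in V_{\alpha+1}$ which $\ell\res\xi$ does not anticipate at $\alpha$. Then let $\ell(\xi)$ be
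such an $x$ for the least such $\alpha$. Otherwise let $\ell(\xi)=\emptyset$.

Suppose the lemma fails for $\ell$, and let $\alpha$ be least where it fails.
Take a limit ordinal $\delta>\alpha$ such that, whenever $\alpha'\le\alpha$ and $\ell$ anticipates
$x\in V_{\alpha'+1}$ at $\alpha'$, some witness lies in $V_\delta$.
Let $j:V_\delta\to V_{\delta'}$ have critical point $\ka$ with $j(\ka)>\delta$.
Then $V_{j(\ka)}$ is correct about what $\ell=j(\ell)\res\ka$ anticipates at each
$\alpha'\le\alpha$. Hence $x=j(\ell)(\ka)$ is an element of $V_{\alpha+1}$ which $\ell$ does not
anticipate at $\alpha$. But $j\res V_{\alpha+1}$ witnesses that it does.
\end{proof}

\section{The upper bound}

The following argument is the one used for the first claim in the proof of
\cite[Proposition 5.1]{Usuba1}. We treat one ground at each step, which lets us handle
$\ka$ many grounds in $\ka$ steps.

\begin{prop}\label{cover}
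Let $\ka$ be inaccessible and $f:\gamma\to\rho$. There is a function $F\in\M_\ka$ with domain
$\gamma$ such that $f(\alpha)\in F(\alpha)$ and $\size{F(\alpha)}\le\ka$ for all $\alpha<\gamma$.
\end{prop}
\begin{proof}
By Fact \ref{small} (3), let $\seq{W_i:i<\ka}$ list the $\ka$-grounds, each of them $\ka$ times.
Using Fact \ref{small} (1) and the regularity of $\ka$, choose by recursion
$F_i:\gamma\to[\rho]^{<\ka}$ in $W_i$ such that
\[
\{f(\alpha)\}\cup\bigcup_{k<i}F_k(\alpha)\subseteq F_i(\alpha)\qquad(\alpha<\gamma).
\]
Let $E_i=\{\seq{\alpha,\xi}:\xi\in F_i(\alpha)\}$ and $E=\bigcup_{i<\ka}E_i$.

Fix a $\ka$-ground $W$ and $a\in W$ with $\size{a}<\ka$. Since the $E_i$ increase,
$E\cap a=E_i\cap a$ for all large $i<\ka$. Choosing such an $i$ with $W_i=W$, we get
$E\cap a\in W$. So $E\in W$ by Fact \ref{small} (2). Thus the function
$F(\alpha)=\bigcup_{i<\ka}F_i(\alpha)$ belongs to every $\ka$-ground, and it is as required.
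\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{usuba}, $\M_\ka=\M$ is a model of ZFC. By Proposition \ref{cover}, it has the
$(\ka^+)^V$-uniform covering property. Now apply Fact \ref{buk}.
\end{proof}

\begin{note}
The sizes $\size{F(\alpha)}$ are computed in $V$. The argument does not show that they are at
most $\ka$ in $\M$, and by Theorem \ref{main2} they need not be.
\end{note}

\section{A self-similar collapse}

\begin{define}
A \emph{datum} is a triple $d=(b,Y,X)$, where $b$ is a function from a set of infinite ordinals
to the ordinals, and $Y\subseteq X$ are sets of ordinals.
The poset $\bbR(d)=\bbR(b,Y,X)$ consists of all functions $p$ such that:
\begin{enumerate}
\item $\dom(p)\subseteq\dom(b)$, and $\dom(p)\cap\gamma$ is bounded in $\gamma$ for every
inaccessible $\gamma$.
\item $Y\subseteq p(\xi)\subseteq X$ and $\ot(p(\xi))<b(\xi)$ for all $\xi\in\dom(p)$.
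\item $p(\xi)\subseteq p(\xi')$ for all $\xi<\xi'$ in $\dom(p)$.
\end{enumerate}
It is ordered by reverse inclusion. The datum is \emph{above $\nu$} if every element of
$\dom(b)$ is greater than $\nu$. The \emph{trivial datum} is $(\emptyset,\emptyset,\emptyset)$.
\end{define}

The same datum will be interpreted in several models. The poset $\bbR(d)$, including the
word ``inaccessible'' in (1), is always computed in the model at hand.

\begin{lemma}\label{closed}
If $d$ is above $\nu$, then $\bbR(d)$ is $\le\nu$-directed closed.
\end{lemma}
\begin{proof}
Let $q$ be the union of a directed set of size at most $\size{\nu}$. Then $q$ is a function
satisfying (2) and (3), since any two of its coordinates occur in one member of the set.
Let $\gamma$ be inaccessible. If $\gamma\le\nu$, then $\dom(q)\cap\gamma$ is empty.
If $\gamma>\nu$, it is a union of fewer than $\gamma$ bounded sets. So (1) holds.
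\end{proof}

\begin{lemma}\label{factor}
Let $d=(b,Y,X)$, $\xi\in\dom(b)$, and $Y\subseteq Z\subseteq X$ with $\ot(Z)<b(\xi)$.
Let $m=\{\seq{\xi,Z}\}$, and let $b^-$ and $b^+$ be the restrictions of $b$ to the ordinals
below $\xi$ and above $\xi$. Then $(p,q)\mapsto p\cup m\cup q$ is an isomorphism from
\[
\bbR(b^-,Y,Z)\times\bbR(b^+,Z,X)
\]
onto the cone below $m$ in $\bbR(d)$.
\end{lemma}
\begin{proof}
A function extending $m$ is increasing exactly when its lower part is increasing with values
contained in $Z$, and its upper part is increasing with values containing $Z$.
Clause (1) concerns only the lower part when $\gamma\le\xi$, and only the upper part when
$\gamma>\xi$.
\end{proof}

\begin{lemma}\label{effect}
Let $\ka$ be inaccessible and $\theta\ge\ka$. Let $b$ be a function from a subset of $\ka$ to $\ka$
such that $b(\xi')<\xi$ for all $\xi'<\xi$ in $\dom(b)$. Let $S\subseteq\dom(b)$ be an unbounded
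set of inaccessible cardinals with $b(\xi)=\xi$ for $\xi\in S$. Then $\bbR=\bbR(b,\emptyset,\theta)$
has size at most $\theta^{<\ka}$, and it forces the following:
\begin{enumerate}
\item $\size{\theta}\le\size{\ka}$.
\item If $\ka$ is regular, then $S$ is nonstationary.
\end{enumerate}
\end{lemma}
\begin{proof}
A condition has domain bounded in $\ka$ and values in $[\theta]^{<\ka}$. This gives the size.

Let $p\in\bbR$ and $\xi\in S\setminus\dom(p)$, and put
$y=\bigcup\{p(\xi'):\xi'\in\dom(p)\cap\xi\}$. This is a union of fewer than $\xi$ sets of size
$<\xi$, so $\ot(y)<\xi$. Hence $p\cup\{\seq{\xi,y}\}$ is a condition. If $\xi$ is above $\dom(p)$,
we may also add any one element of $\theta$ to $y$.

So a generic filter gives an increasing chain $\seq{x_\xi:\xi\in S}$ with $\ot(x_\xi)<\xi$ and
$\bigcup_{\xi\in S}x_\xi=\theta$. This proves (1). The function $g(\xi)=\min(\xi\setminus x_\xi)$
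is defined and regressive on $S$. Every $\zeta<\ka$ belongs to $x_\xi$ for all large $\xi$,
so $g$ takes each value only boundedly often. Now (2) follows from Fodor's lemma.
\end{proof}

\section{Preparing the ground}

In this section and the next, $\ka$ is extendible, $\theta\ge\ka$ is a cardinal, and $\ell$ is
as in Lemma \ref{laver}. We assume global choice, which can be forced without adding sets.

\begin{define}
A \emph{schedule} is a sequence $\seq{d_\eta:\eta<\la}$ of data, $\la\le ON$, such that all
ordinals in the domain and range of the first component of $d_\eta$, and in its third
component, are less than $\eta$. An inaccessible cardinal $\nu$ is a \emph{barrier} of the
schedule if $d_\eta$ is above $\nu$ for all $\eta\ge\nu$.

A \emph{block at $\xi$} is a segment $\seq{d_\eta:\xi\le\eta<\tau}$ of a schedule, where
$\tau>\xi$ is inaccessible and each $d_\eta$ is above $\xi$. We call $\tau$ its \emph{end}.
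\end{define}

A schedule determines the Easton support iteration which forces at stage $\eta$ with
$\bbR(d_\eta)$, computed in the extension by $\bbP_\eta$. Since $\bbR(d_\eta)$ consists of
partial functions from $\eta$ to $\mathcal P(\eta)$, we have $\bbP_\eta\in V_\nu$ whenever
$\nu>\eta$ is inaccessible. By Lemma \ref{closed}, Fact \ref{iteration} (2) applies at every
barrier. Note that stage $\eta$ may add sets of rank far below $\eta$. We shall need this.

\subsection*{The schedule below $\ka$}
By recursion, call $\xi<\ka$ \emph{active} if
\begin{enumerate}
\item $\xi$ is Mahlo,
\item $\ell(\xi)$ is a block at $\xi$, whose end we denote by $\tau_\xi$, and
\item $\tau_{\xi'}<\xi$ for all active $\xi'<\xi$.
\end{enumerate}
Let $A$ be the set of active cardinals. If $\xi\in A$ and $\xi\le\eta<\tau_\xi$, let $d_\eta$
be the $\eta$-th entry of $\ell(\xi)$. For all other $\eta<\ka$, let $d_\eta$ be trivial.

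If $e$ is as in Lemma \ref{laver} and $e(\ell)(\ka)$ is a block at $\ka$, then $\ka\in e(A)$.
Hence $A$ is unbounded in $\ka$. Let $S$ be the set of limit points of $A$ below $\ka$ which are
inaccessible but not Mahlo. Then $S$ is stationary. Indeed, if $C\subseteq\ka$ is a club of
limit points of $A$, then the least inaccessible limit point of $C$ is in $S\cap C$.

Define $b$ on the disjoint union $A\cup S$ by
\[
b(\xi)=\tau_\xi\quad(\xi\in A),\qquad b(\xi)=\xi\quad(\xi\in S).
\]
By clause (3), $b(\xi')<\xi$ for all $\xi'<\xi$ in $\dom(b)$.

\subsection*{The schedule above $\ka$}
We define $\la_i<\alpha_i<\beta_i$ and embeddings $e_i$ by recursion on $i\in ON$.
At step $i$, the sequence $\vec d\res\la_i$ has been defined, and its entries at stages
$\ge\ka$ are above $\ka$. We put $\la_0=\ka$ and $\la_{i+1}=\beta_i+1$, and take suprema at limits.

Let $\alpha_i$ be the least inaccessible above $\la_i$ and $\theta$, and let $d_\eta$ be trivial
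for $\la_i\le\eta<\alpha_i$. Then $\vec d\res[\ka,\alpha_i)$ is a block at $\ka$. Choose an
elementary embedding $e_i:V_{\alpha_i+1}\to V_{\beta_i+1}$ with critical point $\ka$ such that
\[
e_i(\ka)>\alpha_i\quad\text{and}\quad e_i(\ell)(\ka)=\vec d\res[\ka,\alpha_i).
\]
Both $e_i(\ka)$ and $\beta_i$ are inaccessible. For $e_i(\ell)$, the cardinal $\ka$ is active and
its block ends at $\alpha_i$. So elementarity gives the following:
\begin{enumerate}[(a)]
\item $e_i(\vec d\res\alpha_i)$ end-extends $\vec d\res\alpha_i$.
\item The entries of $e_i(\vec d\res\alpha_i)$ at stages in $[\alpha_i,e_i(\ka))$ are above $\alpha_i$.
Those at stages in $[e_i(\ka),\beta_i)$ are above $e_i(\ka)$.
\item $e_i(b)\res\ka=b$, $e_i(b)(\ka)=\alpha_i$, and $\dom(e_i(b))\cap(\ka,\alpha_i]=\emptyset$.
\end{enumerate}
Let $b_i$ be the restriction of $e_i(b)$ to the ordinals above $\ka$. We extend the schedule by
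\[
\vec d\res\beta_i=e_i(\vec d\res\alpha_i),\qquad
d_{\beta_i}=\bigl(b_i,\ e_i[\theta],\ e_i(\theta)\bigr).
\]
By (b) and (c), all entries at stages in $[\alpha_i,\beta_i]$ are above $\alpha_i$.
In particular the recursion can continue.

The barriers of the resulting schedule $\vec d$ include the elements of $A$, the cardinal $\ka$,
and every $\alpha_i$. Moreover $e_i(\ka)$ is a barrier of $\vec d\res\beta_i$. It is not a barrier
of the whole schedule, because of stage $\beta_i$.

\subsection*{The model $W$}
Let $\bbP$ be the iteration determined by $\vec d$, let $G$ be $(V,\bbP)$-generic, and put
$W=V[G]$. We write $G_\eta$ for the restriction of $G$ to $\bbP_\eta$.

\begin{lemma}\label{ground}
\begin{enumerate}
\item $W$ is a model of ZFC.
\item $V_{\alpha_i}^W=V_{\alpha_i}[G_{\la_i}]$ for every $i$.
\item In $W$, the cardinal $\ka$ and the elements of $S$ are inaccessible, and $S$ is stationary.
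\item The cardinals in $[\ka,\theta^+]$ are preserved, and
$(\theta^{<\ka})^W\le(\theta^{<\ka})^V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Fact \ref{iteration} (3), since each $\alpha_i$ is a barrier.

(2). The iteration is trivial on $[\la_i,\alpha_i)$, and $\bbP_{\la_i}\in V_{\alpha_i}$.
So $\alpha_i$ is inaccessible in $V[G_{\alpha_i}]=V[G_{\la_i}]$. The rest of the iteration
adds no $\alpha_i$-sequences.

(3). Let $\xi\in S\cup\{\ka\}$ and $\mu<\xi$. Take $\nu\in A$ with $\mu<\nu<\xi$.
As $\nu$ is a barrier, every $\mu$-sequence of ordinals in $W$ lies in $V[G_\nu]$, and
$\size{\bbP_\nu}<\xi$. Hence $\xi$ is inaccessible in $W$. The set $S$ is stationary in $V[G_\ka]$
since $\bbP_\ka$ has the $\ka$-c.c., and so it is stationary in $W$ by (2) for $i=0$.

(4). These hold in $V[G_\ka]$, since $\bbP_\ka$ is a $\ka$-c.c.\ poset of size at most $\ka$.
Apply (2) for $i=0$ again.
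\end{proof}

Let $\bbR=\bbR(b,\emptyset,\theta)^W$. By Lemma \ref{ground} (2), the same poset is obtained in
$V[G_\eta]$ for every $\eta\ge\ka$.

\section{Lifting the embeddings}

We first lift through the preparation, by a master condition argument.

\begin{lemma}\label{master}
There are arbitrarily large $i$ such that $e_i[G_{\la_i}]\subseteq G_{e_i(\la_i)}$.
\end{lemma}
\begin{proof}
Let $u\in\bbP$. Take any $i$ with $u\in\bbP_{\la_i}$, and write $e=e_i$ and $\la=\la_i$.
We find an extension of $u$ forcing the inclusion for this $i$. The lemma then follows by density.

We have $e(\vec d\res\la)=\vec d\res e(\la)$, and $V_{\alpha_i}$ and $V_{\beta_i}$ compute the
corresponding iterations correctly. So $e(\bbP_\la)=\bbP_{e(\la)}$. For $p\in\bbP_\la$, the support
of $p\res\ka$ is bounded in $\ka$, and hence
\begin{equation}\label{low}
e(p)\res e(\ka)=p\res\ka .
\end{equation}
Work in an extension $V[G_{e(\ka)}]$ by $\bbP_{e(\ka)}$. It contains $G_\la$, since $\la<e(\ka)$.
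By (\ref{low}), the set
\[
D=\{e(p)\res[e(\ka),e(\la)):p\in G_\la\}
\]
is a directed subset of the quotient $\bbP_{e(\ka),e(\la)}$. Its size is at most
$\size{\bbP_\la}<e(\ka)$. Since $e(\ka)$ is a barrier of $\vec d\res e(\la)$, the set $D$ has a
lower bound. Let $\dot q$ be a $\bbP_{e(\ka)}$-name for one. Then $(u,\dot q)$ gives an extension of $u$
in $\bbP_{e(\la)}$, and by (\ref{low}) it forces that $e[G_\la]\subseteq G_{e(\la)}$.
\end{proof}

\begin{prop}\label{extendible}
If $r$ is $(W,\bbR)$-generic, then $\ka$ is extendible in $W[r]$.
\end{prop}
\begin{proof}
Fix $i$ as in Lemma \ref{master}, and drop the subscript $i$ from $e_i,\la_i,\alpha_i,\beta_i$.
Put
\[
M=V_\alpha[G_\la],\qquad N=V_\beta[G_{e(\la)}].
\]
Then $e\res V_\alpha$ extends in $W$ to an elementary embedding $e:M\to N$.
By Lemma \ref{ground} (2), $M=V_\alpha^W$.

The schedule is trivial on $[\la,\alpha)$, so it is trivial on $[e(\la),\beta)$. Thus stage $\beta$
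forces over $V[G_{e(\la)}]$, with the poset
\[
\bbQ=\bbR\bigl(b_i,e[\theta],e(\theta)\bigr)^N\in N.
\]
Let $H\subseteq\bbQ$ be the generic filter given by $G$ at this stage. The cardinal $\beta$ is
inaccessible in $V[G_{\beta+1}]$, the schedule is trivial on $(\beta,\alpha_{i+1})$, and
$\alpha_{i+1}$ is a barrier. Hence $V_\beta^W=N[H]$. Since $\bbR\in V_\alpha^W$, and $\alpha$
and $\beta$ are inaccessible in $W$, we get
\begin{equation}\label{ranks}
V_\alpha^{W[r]}=M[r],\qquad V_\beta^{W[r]}=N[H][r].
\end{equation}

\begin{claim}
There is an $(N,e(\bbR))$-generic filter $K$ such that $e[r]\subseteq K$ and $N[K]=N[H][r]$.
\end{claim}
\begin{proof}
By elementarity, $e(\bbR)=\bbR(e(b),\emptyset,e(\theta))^N$. We have $e\res\theta\in V_\beta\subseteq N$
and $\ot(e[\theta])=\theta<\alpha=e(b)(\ka)$. So $m=\{\seq{\ka,e[\theta]}\}$ is a condition in
$e(\bbR)$. By (c) and Lemma \ref{factor}, the cone below $m$ is isomorphic in $N$ to
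\[
\bbR(b,\emptyset,e[\theta])^N\times\bbQ .
\]

Let $p\in\bbR$. The domain of $p$ is bounded in $\ka$, and each $p(\xi)$ has order type less than $\ka$.
Therefore $e(p)$ has the same domain as $p$, and $e(p)(\xi)=e[p(\xi)]$ for all $\xi\in\dom(p)$.
Since $\bbR=\bbR(b,\emptyset,\theta)^N$ and $e\res\theta\in N$, the map $p\mapsto e(p)$ belongs to $N$
and is an isomorphism from $\bbR$ onto $\bbR(b,\emptyset,e[\theta])^N$. Hence
\[
(p,q)\longmapsto e(p)\cup m\cup q
\]
is an isomorphism in $N$ from $\bbR\times\bbQ$ onto the cone below $m$.

Now $H$ is generic over $N$, and $r$ is generic over $W\supseteq N[H]$. So $r\times H$ is
$(N,\bbR\times\bbQ)$-generic. Let $K$ be the filter generated by its image. Then $K$ is generic,
$N[K]=N[H][r]$, and $e(p)\in K$ for every $p\in r$.
\end{proof}

By the claim, $e$ extends in $W[r]$ to an elementary embedding from $M[r]$ to $N[K]$.
By (\ref{ranks}), this is an embedding from $V_\alpha^{W[r]}$ to $V_\beta^{W[r]}$. Its critical
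point is $\ka$, and $e(\ka)>\alpha$. Since $\alpha$ can be taken arbitrarily large, $\ka$ is
extendible in $W[r]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $W$, $S$ and $\bbR$ as above. Lemma \ref{ground} gives the assertions about $W$, and shows
that the hypotheses of Lemma \ref{effect} hold there. By Proposition \ref{extendible}, $\bbR$ forces
that $\ka$ is extendible, and in particular regular. The remaining assertions follow from
Lemma \ref{effect}.
\end{proof}

\section{Some consequences of the main theorems}

Theorem \ref{main1} restricts every forcing after which $\ka$ is extendible.

\begin{cor}\label{local}
Suppose $V=W[G]$, where $G$ is generic for $\bbP\in W$, and $\ka$ is extendible in $V$.
Let $\la=(\ka^+)^V$. Then for some $p\in G$, the cone below $p$ has the $\la$-c.c.\ in $W$.
Consequently every regular cardinal $\mu\ge\la$ of $W$ is regular in $V$, and its stationary
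subsets in $W$ are stationary in $V$.
\end{cor}
\begin{proof}
Since $\M\subseteq W$, the model $W$ has the $\la$-uniform covering property.
For each maximal antichain $B\in W$ of $\bbP$, let $f(B)$ be the element of $B\cap G$.
Coding by ordinals in $W$, we find $F\in W$ with $f(B)\in F(B)\subseteq B$ and $\size{F(B)}<\la$
for all $B$. Let $p\in G$ force that $\dot f(B)\in F(B)$ for all $B$. An antichain below $p$ in $W$
extends to a maximal antichain $B\in W$, and it must then be contained in $F(B)$.
\end{proof}

Thus the only way in which such a forcing can collapse a cardinal above $\ka$ is to collapse it
to $\ka$. Theorem \ref{main2} shows that this can happen to any extent.

\begin{cor}\label{sharp}
Suppose $\ka$ is extendible and $\theta\ge\ka$ is regular with $\theta^{<\ka}=\theta$.
There is a class forcing extension in which:
\begin{enumerate}
\item $\ka$ is extendible, and $\ka^+=(\theta^+)^V$.
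\item Every $V$-cardinal in $[\ka,\theta]$ is a cardinal of the mantle.
\item The universe is a $\ka^+$-c.c.\ extension of the mantle, but not a $\theta$-c.c.\ extension.
\end{enumerate}
\end{cor}
\begin{proof}
Consider $W[r]$. The poset $\bbR$ has size at most $\theta$ and collapses $\theta$ to $\ka$, so (1) holds.
The mantle of $W[r]$ is contained in $W$, which gives (2). The first half of (3) is
Theorem \ref{main1}. For the second half, if $\theta>\ka$, then $\theta$ is regular in the mantle
and is not a cardinal in $W[r]$. If $\theta=\ka$, take a club $C\subseteq\ka$ in $W[r]$ disjoint
from $S$. Were $W[r]$ a $\ka$-c.c.\ extension of its mantle, $C$ would contain a club belonging
to the mantle, and hence to $W$. But $S$ is stationary in $W$.
\end{proof}

The cases $\theta=\ka$ and $\theta=2^\ka$ of Theorem \ref{main2} give the two answers announced in
the introduction.

\begin{cor}
If ZFC is consistent with an extendible cardinal, then it is consistent with each of the following:
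\begin{enumerate}
\item $\ka$ is extendible, and some club subset of $\ka$ contains no club from the mantle.
In particular $V$ is not a $\ka$-c.c.\ extension of $\M$.
\item $\ka$ is extendible and $(\ka^+)^{\M}<\ka^+$.
\end{enumerate}
\end{cor}

\begin{note}
Corollary \ref{local} says nothing about the cofinalities of the cardinals which are collapsed
to $\ka$. We do not know whether, for an extendible $\ka$, a regular cardinal of the mantle
above $\ka$ can have cofinality less than $\ka$ in $V$.
\end{note}

\end{document}
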